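\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[equation]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\CC{\mathbb{C}}
\newcommand\GG{\mathbf{G}}
\newcommand\rH{\mathrm{H}}
\newcommand\calX{\mathcal{X}}
\newcommand\frg{\mathfrak{g}}
\newcommand\kb{\overline{k}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Gl}{\mathbf{GL}}

\begin{document}
\title{Essential dimension of abelian varieties over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

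\begin{abstract}
We prove that an abelian variety over a field of any characteristic has
infinite essential dimension at a prime $\ell$ exactly when its
$\ell$-power torsion points generate an infinite extension. In that case
we find the order of growth of the essential dimension of its torsors of
period $\ell^n$.
\end{abstract}
\maketitle

Let $G$ be a group scheme of finite type over a field $k$, let $K/k$ be a
field extension, and let $\tau\in\rH^1(K,G)$. (All cohomology is fppf.)
The \emph{essential dimension} $\ed\tau$ is the least transcendence degree
over $k$ of an intermediate field to which $\tau$ descends. For a prime
$\ell$, the \emph{essential dimension at $\ell$}, written $\ed(\tau;\ell)$,
is the least value of $\ed\tau_{K'}$ as $K'/K$ runs over the finite
extensions of degree prime to $\ell$. Taking suprema over $K$ and $\tau$
gives numbers $\ed G\geq\ed(G;\ell)$. The same definitions apply to the
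objects of a gerbe. For background see~\cite{bf,survey}.

Brosnan~\cite{brosnan} showed that $\ed A=2\dim A$ for an abelian variety
$A$ over $\CC$. Our starting point is the contrasting result of Brosnan
and Sreekantan.

\begin{theorem}[Theorem 2 of~\cite{bs}]\label{t.bs}
Every non-zero abelian variety over a number field has infinite essential
dimension.
\end{theorem}

Their proof uses Frobenius tori and a theorem of Bogomolov to reduce, for
a well chosen prime $\ell$, to Florence's computation~\cite{florence} of
$\ed\ZZ/\ell^n$. We treat all fields and all primes, including the
characteristic, and we measure how fast the essential dimension of a
torsor can grow with its period.

Fix a prime $\ell$. Write $k(A[\ell^\infty])$ for the subfield of $\kb$
generated by the points of $\ell$-power order in $A(\kb)$. It can be
inseparable over $k$ if $\ell=\chr k$. Put
$$
e_n(A):=\sup\{\ed P \mid P\in\rH^1(K,A),\ \ell^nP=0,\ K\supset k\}.
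$$
Let $r_n(A)$ be the least value of $\sum_i[k(x_i):k]$ over the sets
$\{x_i\}$ of closed points of $A[\ell^n]$ whose geometric points generate
the group $A[\ell^n](\kb)$. We write $a_n\ll b_n$ if $a_n\leq Cb_n$ for
some constant $C$ and all large $n$, and $a_n\asymp b_n$ if
$a_n\ll b_n\ll a_n$.

\begin{theorem}\label{t.main}
Let $A$ be an abelian variety of dimension $g$ over a field $k$, with dual
$A^\vee$, and let $\ell$ be a prime, possibly equal to $\chr k$.
\begin{enumerate}
\item We have $\ed(A;\ell)=+\infty$ if and only if $k(A[\ell^\infty])/k$
is an infinite extension.
\item If this extension is infinite, then
$e_n(A)\asymp r_n(A^\vee)\gg\ell^n$. If moreover $\ell\neq\chr k$ or $A$
is ordinary, then $e_n(A)\asymp\ell^{\alpha n}$ for an integer $\alpha$
with $1\leq\alpha\leq 2g$.
\item If $\ell\neq\chr k$ and $A[\ell](\kb)\subset A(k)$, then
$e_n(A)=r_n(A^\vee)$ for all $n$.
\end{enumerate}
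\end{theorem}

The exponent $\alpha$ is given by formula~\eqref{e.alpha}, applied to
$A^\vee$. For example, an elliptic curve $E$ over a number field without
complex multiplication has $e_n(E)\asymp\ell^{2n}$ for every $\ell$.

\begin{corollary}\label{c.main}
Let $A$ be a non-zero abelian variety over a field $k$. Then
$\ed A=+\infty$ in each of the following cases.
\begin{enumerate}
\item The extension $k(\mu_{\ell^\infty})/k$ is infinite for some
$\ell\neq\chr k$. This holds, in every characteristic, if $k$ is finitely
generated over its prime field or over a non-archimedean local field.
\item The field $k$ is finitely generated over an algebraically closed
field $k_0$, and $A_{\kb}$ is not isogenous to an abelian variety defined
over $k_0$.
\item The field $k$ has characteristic $p>0$ and separable closure $k_s$,
the variety $A$ is ordinary, and $A_{k_s}$ is not defined over
$\bigcap_n k_s^{p^n}$.
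\end{enumerate}
\end{corollary}

In case (3) the field $k$ may be separably closed. There is then no Galois
action at all, and the essential dimension is infinite because the
$p$-power torsion points are inseparable.

Theorem~\ref{t.main} comes from two results. The first concerns only the
degrees of torsion points.

\begin{theorem}\label{t.degrees}
Let $B$ be an abelian variety of dimension $g$ over $k$. If
$k(B[\ell^\infty])/k$ is finite, then $r_n(B)$ is bounded. If it is
infinite, then $r_n(B)\gg\ell^n$; if in addition $\ell\neq\chr k$ or $B$
is ordinary, then $r_n(B)\asymp\ell^{\alpha n}$ for an integer
$1\leq\alpha\leq2g$.
\end{theorem}

The second compares these degrees with essential dimension.

\begin{theorem}\label{t.compare}
Let $A$ be an abelian variety over $k$ and put $r_n=r_n(A^\vee)$. There
are constants $c\geq1$ and $C\geq0$ such that, for all $n\geq 1$,
$$
r_n/c\leq\ed(A[\ell^n];\ell)\leq r_n+C
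\qquad\text{and}\qquad
\ed A[\ell^n]\leq r_n+Cn .
$$
One can take $C=0$ if $\ell\neq\chr k$. One can take $c=1$ if the absolute
Galois group of $k$ acts on $A^\vee[\ell^\infty](\kb)$ through a
pro-$\ell$ group.
\end{theorem}

Section~\ref{s.reduction} deduces Theorem~\ref{t.main} and its corollary
from these two theorems. Theorem~\ref{t.compare} is proved in
sections~\ref{s.characters} and~\ref{s.formal}, and
Theorem~\ref{t.degrees} in section~\ref{s.galois}.

\begin{remk}
The lower bound in Theorem~\ref{t.compare} follows the method of Karpenko
and Merkurjev~\cite{km}. The idea of applying that method to $A[n]$ is
already in~\cite[Remark 4]{bs}, where it is noted that it covers $p$-adic
fields. For $\ell\neq\chr k$, Theorem~\ref{t.compare} follows from the
work of L\"otscher, MacDonald, Meyer and Reichstein~\cite{lmmr} on groups
of multiplicative type. For $\ell=\chr k$ the group $A[\ell^n]$ has a
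unipotent quotient, which has to be controlled. Here we borrow from
Reichstein and Vistoli~\cite{rv} the use of a smooth fixed point. They
treat \'etale groups, and our groups need a different construction of the
variety carrying that point.
\end{remk}

\begin{remk}
We do not decide whether $\ed A$ itself is finite when all the extensions
$k(A[\ell^\infty])/k$ are finite. In particular, a conjecture of
Tossici~\cite{tossici} predicts that $\ed A=+\infty$ for every $A\neq0$ in
characteristic $p$, and we do not prove this over algebraically closed
fields. For ordinary $A$ it amounts to the unboundedness of
$\ed\ZZ/p^n$, a weak form of Ledet's conjecture. By
Theorem~\ref{t.main}, it cannot be proved there by working at a prime.
\end{remk}

\section{Theorems~\ref{t.degrees} and~\ref{t.compare} imply
Theorem~\ref{t.main}}\label{s.reduction}

We recall a standard inequality. Let $H$ be a finite subgroup scheme of a
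commutative algebraic group $G$, let $\tau$ be an $H$-torsor over $K$, and
let $P$ be the induced $G$-torsor. If $P$ descends to $P_0$, then $\tau$
is the fibre of $P_0\to P_0/H$ over a $K$-point. Hence
\begin{equation}\label{e.subgroup}
\ed\tau\leq\ed P+\dim G,\qquad \ed(\tau;\ell)\leq\ed(P;\ell)+\dim G .
\end{equation}

\begin{lemma}\label{l.kummer}
Let $A$ be an abelian variety of dimension $g$ over $k$.
\begin{enumerate}
\item $\sup_n\ed(A[\ell^n];\ell)-g\leq\ed(A;\ell)\leq
\sup_n\ed(A[\ell^n];\ell)$.
\item $\ed A[\ell^n]-g\leq e_n(A)\leq\ed A[\ell^n]$.
\item If $\ell\neq\chr k$, then $e_n(A)=\ed A[\ell^n]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Kummer sequence, $\rH^1(K,A[m])$ maps onto $\rH^1(K,A)[m]$ with
kernel $A(K)/m$. With~\eqref{e.subgroup}, this gives (2) and the lower
bound in (1). Since $A$ is smooth, $\rH^1(K,A)$ is a Galois cohomology
group. Restricting to a Sylow subgroup, we see that each of its elements
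has $\ell$-power order over some finite extension of degree prime to
$\ell$. This gives the upper bound in (1).

For (3), put $G=A[\ell^n]$. Let $V$ be a generically free representation
of $G$ and let $\tau$ be the generic torsor, over $K=k(V)^G$. Then
$\ed\tau=\ed G$ by~\cite[\S 6]{bf}. Suppose that the induced $A$-torsor
descends to $P_0\in\rH^1(K_0,A)$. We may take $K_0$ algebraically closed
in $K$. Lift $P_0$ to $\tau_0\in\rH^1(K_0,A[m])$, with $\ell^n\mid m$. The
images of $\tau$ and $\tau_0$ in $\rH^1(K,A[m])$ differ by the class of a
point of $A(K)$. Rational maps from $V$ to $A$ are constant, so
$A(K)=A(k)$, and we can alter $\tau_0$ to make the two images equal. Then
$\tau$ is the fibre of $\tau_0\to\tau_0/G$ over a $K$-point. As $\tau_0/G$
is finite over $K_0$, this point is $K_0$-rational. So $\tau$ descends to
$K_0$, and $e_n(A)\geq\ed G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main} assuming
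Theorems~\ref{t.degrees} and~\ref{t.compare}]
There are $k$-isogenies in both directions between $A$ and $A^\vee$, and
they are surjective on geometric points of $\ell$-power order. Therefore
$k(A[\ell^\infty])=k(A^\vee[\ell^\infty])$. By Lemma~\ref{l.kummer}(1) and
Theorem~\ref{t.compare}, $\ed(A;\ell)$ is finite exactly when
$r_n=r_n(A^\vee)$ is bounded. So (1) follows from Theorem~\ref{t.degrees}.

Lemma~\ref{l.kummer}(2) gives $r_n/c-g\leq e_n(A)\leq r_n+Cn$, and
Theorem~\ref{t.degrees} then gives (2). Under the hypothesis of (3),
$k(A[\ell^\infty])/k$ is a pro-$\ell$ Galois extension. Thus $c=1$ and
$C=0$, and (3) follows from Lemma~\ref{l.kummer}(3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.main}]
In each case we find $\ell$ with $k(A[\ell^\infty])/k$ infinite. In case
(1), the Weil pairing shows that
$k(\mu_{\ell^\infty})\subset k(A[\ell^\infty])$.

In case (2), take any $\ell\neq\chr k$ and suppose that
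$k'=k(A[\ell^\infty])$ is finite over $k$. Let $f:(A_0)_{k'}\to A_{k'}$ be
the $k'/k_0$-trace. Its kernel is finite, and $A(k')/f(A_0(k_0))$ is
finitely generated by the Lang--N\'eron theorem~\cite{conrad}. The group
$A[\ell^\infty](k')$ is divisible, so it lies in the image of $f$. It is
also Zariski dense. Hence $f$ is an isogeny, contrary to the hypothesis.

In case (3), take $\ell=p$. The descent argument that follows is known;
compare~\cite{bbp}. Suppose that $k'=k_s(A[p^\infty])$ is finite over
$k_s$. Over $k'$ we have $A[p^n]=H_n\times A[F^n]$, where $H_n$ is
constant and $F$ is Frobenius. Then
$$
(A_{k'}/H_n)^{(p^n)}\cong A_{k'}/A[p^n]\cong A_{k'},
$$
so $A_{k'}$ has a model over $k'^{\,p^n}$. Fix a polarization of $A_{k'}$
and a level structure of level at least $3$ and prime to $p$. Both descend
to this model, because homomorphisms of abelian varieties and prime-to-$p$
torsion points are unchanged by purely inseparable extensions. The
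corresponding point of the fine moduli scheme is therefore defined over
$\bigcap_nk'^{\,p^n}=\bigcap_nk_s^{p^n}$. Thus $A_{k'}\cong(A_0)_{k'}$ with
$A_0$ defined over this field. The isomorphism descends to $k_s$, again
contrary to the hypothesis.
\end{proof}

\section{Characters and the proof of Theorem~\ref{t.compare}}
\label{s.characters}

The lower bound rests on the following theorem of Karpenko and
Merkurjev~\cite[Theorems 2.1 and 3.1]{km}, in which the characteristic is
arbitrary.

\begin{theorem}\label{t.km}
Let $\calX$ be a gerbe banded by $D=\mu_\ell^s$ over a field $L$. For a
character $\chi$ of $D$, let $\beta(\chi)\in\Br(L)$ be the image of the
class of $\calX$ under $\chi$. Then
$\ed(\calX;\ell)=\min\sum_{i=1}^s\ind\beta(\chi_i)$, where the minimum is
over the bases $\chi_1,\dots,\chi_s$ of the character group of $D$.
\end{theorem}

We write $G^\vee$ for the Cartier dual of a finite commutative group
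scheme $G$. Recall that $A[\ell^n]^\vee=A^\vee[\ell^n]$.

\begin{lemma}\label{l.lower}
Suppose that every finite extension of $k$ has $\ell$-power degree. Then
$\ed(A[\ell^n];\ell)\geq r_n(A^\vee)$.
\end{lemma}
\begin{proof}
Put $G=A[\ell^n]$ and $M=G^\vee(\kb)$. Let $\overline M\cong(\ZZ/\ell)^s$
be the largest quotient of $M$ which is killed by $\ell$ and has trivial
Galois action. The surjection $G^\vee\to\pi_0(G^\vee)\to\overline M$ is
dual to an inclusion $D=\mu_\ell^s\subset G$. For $\chi\in\overline M$,
let $d(\chi)$ be the least degree of a closed point of $G^\vee$ above
$\chi$. A representation of $G$ on which $D$ acts by $\chi$ is the same
thing as a module over the coordinate ring of the fibre of $G^\vee$ above
$\chi$. Its composition factors are residue fields of that fibre. Their
degrees are powers of $\ell$, so its dimension is divisible by $d(\chi)$.

Embed $H=G/D$ in some $\Gl_N$, and let $H$ act by left multiplication on
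the space $V$ of $N\times N$ matrices. Let $\calX$ be the generic fibre of
$[\Gl_N/G]\to\Gl_N/H$. It is a gerbe banded by $D$ over the function field
$L$ of $\Gl_N/H$. An object of $\calX$ is a $G$-torsor $\tau$ with an
isomorphism from $\tau/D$ to the generic $H$-torsor. If $\tau$ descends to
a field containing $L$, then the isomorphism descends to a finite
extension of that field, since $H$ is finite. Hence
$\ed(G;\ell)\geq\ed(\calX;\ell)$.

We claim that $\ind\beta(\chi)\geq d(\chi)$. The gerbe $\calX$ carries a
vector bundle of rank $\ind\beta(\chi)$ on which $D$ acts by $\chi$. This
is a $G$-equivariant vector space over $k(V)$, and it is spanned by a
finitely generated $G$-equivariant $k[V]$-submodule $\mathcal M$. The rank
of $\mathcal M$ is the alternating sum of the dimensions of the spaces
$\operatorname{Tor}_i^{k[V]}(\mathcal M,k)$, taken at the origin. These
are representations of $G$ on which $D$ acts by $\chi$. So $d(\chi)$
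divides the rank, which proves the claim.

Theorem~\ref{t.km} now gives a basis $\chi_1,\dots,\chi_s$ of
$\overline M$ with $\ed(G;\ell)\geq\sum d(\chi_i)$. Choose a closed point
$x_i$ of degree $d(\chi_i)$ above each $\chi_i$. The geometric points of
the $x_i$ generate a Galois submodule of $M$ that maps onto $\overline M$.
The Galois group is pro-$\ell$, so this submodule is $M$ by Nakayama's
lemma. Thus $\sum d(\chi_i)\geq r_n(A^\vee)$.
\end{proof}

For the upper bounds we need the next result, which is proved in
section~\ref{s.formal}.

\begin{proposition}\label{p.formal}
Let $N_0$ be a commutative formal Lie group of finite height over a field
$k$ of characteristic $p>0$. There is a constant $C$ such that
$\ed N_0[p^n]^\vee\leq Cn$ and $\ed(N_0[p^n]^\vee;p)\leq C$ for all
$n\geq1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t.compare}]
Let $k'\subset k_s$ be the fixed field of a Sylow $\ell$-subgroup of
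$\Gal(k_s/k)$. If $\ell\neq\chr k$, replace $k'$ by its perfect closure.
Then Lemma~\ref{l.lower} applies over $k'$. Let $\Gamma'\subset\Gamma$ be
the images of the Galois groups of $k'$ and $k$ in the automorphism group
of $A^\vee[\ell^\infty](\kb)$. Since $\Gamma$ has an open pro-$\ell$
subgroup, $c=[\Gamma:\Gamma']$ is finite, and $c=1$ if $\Gamma$ is
pro-$\ell$. A point $x\in A^\vee[\ell^n](\kb)$ has the same inseparable
degree over $k$ and over $k'$, and $|\Gamma x|\leq c\,|\Gamma'x|$. Hence
$$
r_n/c\leq r_n(A^\vee_{k'})\leq\ed(A_{k'}[\ell^n];\ell)
\leq\ed(A[\ell^n];\ell).
$$

Now put $G=A[\ell^n]$ and choose closed points $x_i$ of $G^\vee$ realizing
$r_n$. They define a homomorphism from $G$ to
$S=\prod_iR_{k(x_i)/k}\GG_m$. This is the unit group of a $k$-algebra of
dimension $r_n$, so $\dim S=r_n$ and $\rH^1(K,S)=0$ for every field
$K\supset k$. Let $U$ be the quotient of $G$ dual to the identity
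component of $G^\vee$. Over $\kb$, the group scheme $G^\vee$ is generated
by its identity component and the geometric points of the $x_i$. Thus
$G\to S\times U$ is a closed immersion, and~\eqref{e.subgroup} gives
$$
\ed G\leq r_n+\ed U,\qquad \ed(G;\ell)\leq r_n+\ed(U;\ell).
$$
If $\ell\neq\chr k$, then $U=0$. If $\ell=\chr k=p$, then
$U=N_0[p^n]^\vee$, where $N_0$ is the formal group of $A^\vee$, and
Proposition~\ref{p.formal} applies.
\end{proof}

\section{Formal groups and the proof of Proposition~\ref{p.formal}}
\label{s.formal}

In this section $k$ has characteristic $p>0$. It need not be perfect. We
write $W_m$ for the ring scheme of Witt vectors of length $m$, $[\lambda]$
for a Teichm\"uller representative, $\sigma$ for the Frobenius of $W_m$,
and $V:W_m\to W_m$ for the shift. Thus $V^m=0$ and
$\xi\,V(y)=V(\sigma(\xi)y)$. Multiplication by $p$ is $V\sigma$, so its
differential is zero.

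The first lemma is the argument of~\cite{rv}.

\begin{lemma}\label{l.fixed}
Let a finite group scheme $G$ act on an affine $k$-scheme $X$ of finite
type, fixing a $k$-point $o$ at which $X$ is smooth of dimension $d$. Let
$t$ be an invariant function, not identically zero near $o$, such that the
action is free where $t\neq0$. Then $\ed(G;p)\leq d$.
\end{lemma}
\begin{proof}
Let $X'\subset X$ be the $G$-stable open set where $t\neq 0$ and the local
dimension is at most $d$. Let $\tau$ be a $G$-torsor over $K$, and let
$K'\subset K_s$ be the fixed field of a Sylow $p$-subgroup of
$\Gal(K_s/K)$. The point $o$ gives a smooth $K$-point of the twist
$X_\tau$. A field whose absolute Galois group is pro-$p$ is
large~\cite{jarden}: an irreducible variety over it with a smooth rational
point has dense rational points. So $X'_\tau$ has a point over $K'$, and
hence over a finite extension $K''/K$ of degree prime to $p$. Then
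$\tau_{K''}$ is the fibre of the torsor $X'\to X'/G$ over a $K''$-point.
It descends to the residue field of a point of $X'/G$, which has
transcendence degree at most $d$.
\end{proof}

What matters in the next lemma is that the bound is independent of $m$.

\begin{lemma}\label{l.witt}
Let $m>a\geq1$, and let $x:G\to W_m^e$ be the inclusion of a finite
subgroup scheme. Suppose that there are $e\times e$ matrices $\Phi_\nu$
and $\Psi_\nu$ over $W_m(k)$ with
\begin{equation}\label{e.relations}
px=\sum_{\nu\geq1}V^\nu\Phi_\nu x,
\qquad
V^ax=p\sum_{\nu\geq0}V^\nu\Psi_\nu x .
\end{equation}
Then $\ed(G;p)\leq1+a(a+1)e$.
\end{lemma}
\begin{proof}
We let $G$ act by translations that depend on a parameter $t$ and vanish
at $t=0$. We then use~\eqref{e.relations} to find many invariant functions
with independent differentials.

Put $b=a+1$ and $\lambda=t^{p^{a+bm}}$. All the $p$-power roots of
$\lambda$ used below are then positive integral powers of $t$. For
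$i\geq-a$ set
$$
\xi_i=\sum_{j=0}^{m-1}p^j\,[\lambda^{p^{i-bj}}]\in W_m(\FF_p[t]).
$$
These vectors vanish at $t=0$, and
\begin{equation}\label{e.xi}
\sigma\xi_i=\xi_{i+1},\qquad \xi_{i+b}=p\,\xi_i+[\lambda^{p^{i+b}}].
\end{equation}
Consider the group scheme $\mathcal W=(W_m^e)^{b+1}$ over $k[t]$, with
projections $Y_0,\dots,Y_a,Z$ to $W_m^e$, and the homomorphism
$$
\iota=(\xi_0x,\dots,\xi_ax,[\lambda^2]x):G_{k[t]}\longrightarrow\mathcal W.
$$
Let $G$ act on $\mathcal W$ by translation through $\iota$. The action is
trivial where $t=0$ and free where $t\neq0$.

For $i\geq b$, define $Y_i=pY_{i-b}+[\lambda^{p^i-2}]Z$ recursively.
By~\eqref{e.xi}, $Y_i\circ\iota=\xi_ix$ for all $i\geq0$. Define
homomorphisms $\mathcal W\to W_m^e$ over $k[t]$ by
\begin{align*}
\varphi&=Z-[\lambda]Y_0+\sum_{j=1}^{m-1}\sum_{\nu\geq1}
 p^{j-1}V^\nu\Phi_\nu\,[\lambda^{p^\nu(1+p^{-bj})-2}]Z,\\
\psi_i&=V^aY_i-\sum_{\nu\geq0}V^\nu\Psi_\nu
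 \bigl(Y_{i+\nu+1}-[\lambda^{p^{i+\nu+1}-2}]Z\bigr)
 \qquad(0\leq i\leq a).
\end{align*}
The exponents of $\lambda$ are positive in $\varphi$ and non-negative in
$\psi_i$. The first relation in~\eqref{e.relations} gives
\begin{align*}
[\lambda]\xi_0x
&=[\lambda^2]x+\sum_{j=1}^{m-1}p^{j-1}[\lambda^{1+p^{-bj}}]\,px\\
&=[\lambda^2]x+\sum_{j=1}^{m-1}\sum_{\nu\geq1}
 p^{j-1}V^\nu\Phi_\nu[\lambda^{p^\nu(1+p^{-bj})}]x,
\end{align*}
so $\varphi\circ\iota=0$. Multiplying the second relation by $\xi_{i-a}$
and using~\eqref{e.xi}, we get
$$
V^a(\xi_ix)=\sum_{\nu\geq0}V^\nu\Psi_\nu(p\,\xi_{i-a+\nu}x)
=\sum_{\nu\geq0}V^\nu\Psi_\nu
\bigl(\xi_{i+\nu+1}-[\lambda^{p^{i+\nu+1}}]\bigr)x,
$$
so $\psi_i\circ\iota=0$. Thus all the Witt coordinates of $\varphi$ and of
the $\psi_i$ are $G$-invariant functions.

Number Witt coordinates from $0$ to $m-1$. Regard $\mathcal W$ as an
affine space of dimension $1+(b+1)me$ over $k$, with origin $o$. Let
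$X\subset\mathcal W$ be the $G$-stable closed subscheme cut out by all
$me$ coordinates of $\varphi$, together with the coordinates
$a,\dots,m-1$ of each of the $e$ components of each $\psi_i$.

We compute the differentials of these equations at $o$. They do not
involve $dt$, because the equations vanish on the zero section. At $t=0$
we have $\varphi=Z$. Modulo $dZ$ we have $dY_i=0$ for $i\geq b$. Hence
$$
d\varphi=dZ,\qquad
d\psi_i\equiv V^a\,dY_i \pmod{dZ,\,dY_{i+1},\dots,dY_a}.
$$
The coordinates $a,\dots,m-1$ of $V^aY_i$ are the coordinates
$0,\dots,m-a-1$ of $Y_i$. The system is therefore triangular, and our
$me+b(m-a)e$ equations have independent differentials. So $X$ is smooth at
$o$ of dimension $1+abe$, and $dt\neq0$ on its tangent space there.
Lemma~\ref{l.fixed} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.formal}]
Let $e=\dim N_0$. Choose $a\geq1$ with $N_0[p]\subset N_0[F^a]$, where $F$
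is the relative Frobenius, and put $N=N_0^{(p^a)}$. Then $F^a=pu$ for a
homomorphism $u:N_0\to N$. By twisting and iterating this identity, we see
that $N[p^j]\subset N[F^{aj}]$ for all $j$.

Put $m=a(n+a)$ and $G=N[F^m]^\vee$. Let $H$ be the inverse image of
$N_0[p^n]$ under the $a$-fold Verschiebung $N\to N_0$. Then
$H\subset N[p^{n+a}]\subset N[F^m]$. Dually, $N_0[p^n]^\vee$ is a subgroup
of the quotient $H^\vee$ of $G$. The kernel of $G\to H^\vee$ is unipotent.
Its $\rH^2$ over any field vanishes, by d\'evissage to $\alpha_p$ and to
\'etale $p$-groups. So $\rH^1(K,G)\to\rH^1(K,H^\vee)$ is always
surjective. By~\eqref{e.subgroup}, it is now enough to prove that
$$
\ed G\leq me,\qquad \ed(G;p)\leq1+a(a+1)e .
$$
Both bounds follow once we embed $G$ in $W_m^e$ so
that~\eqref{e.relations} holds. The first then comes
from~\eqref{e.subgroup} and $\rH^1(K,W_m)=0$, and the second from
Lemma~\ref{l.witt}.

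We use Cartier theory~\cite{zink}. A curve $\gamma(T)$ in $N$ is
$p$-typical if $\sum_{\zeta^r=1}\gamma(\zeta T)=0$ for every prime
$r\neq p$. One sets $(V\gamma)(T)=\gamma(T^p)$ and
$([c]\gamma)(T)=\gamma(cT)$. There are $p$-typical curves whose tangent
vectors form a basis of the Lie algebra. Given such curves
$\gamma_1,\dots,\gamma_e$, every $p$-typical curve can be written as
$\sum_{\nu\geq0}\sum_jV^\nu[c_{\nu j}]\gamma_j$ with $c_{\nu j}\in k$.

Choose such curves $\delta_1,\dots,\delta_e$ in $N_0$, and take
$\gamma_i=\delta_i^{(p^a)}$ in $N$. The curve $p\gamma_i$ has zero tangent
vector, and
$$
V^a\gamma_i=F^a\circ\delta_i=p\,(u\circ\delta_i).
$$
Expanding $p\gamma_i$ and $u\circ\delta_i$, we find that the column
$(\gamma_i)$ satisfies relations of the form~\eqref{e.relations}, in which
the matrices have Teichm\"uller entries.

It remains to transfer these relations to $G$. Let $q=p^m$, let $R$ be a
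$k$-algebra, and let $E$ be the Artin--Hasse exponential. The map
$$
w\longmapsto E(w,T):=\prod_{i<m}E(w_iT^{p^i})
$$
embeds $W_m(R)$ in $(R[T]/T^q)^\times$ as a subgroup. It turns $V$ and
$[c]$ into the substitutions $T\mapsto T^p$ and $T\mapsto cT$. Its image
consists of those $f\equiv1\bmod T$ with $\prod_{\zeta^r=1}f(\zeta T)=1$
for all primes $r\neq p$. Indeed, $E(w,T)$ has this property. Conversely,
given such an $f$, choose $w_0,w_1,\dots$ successively so that $f/E(w,T)$
has no term whose degree is a power of $p$. If its lowest non-constant
term were $cT^j$, a prime $r\neq p$ dividing $j$ would give $rc=0$, a
contradiction.

A point $\chi\in G(R)$ is a character of $N[F^m]_R$, and every curve maps
$\Spec k[T]/T^q$ into $N[F^m]$. So for $p$-typical $\gamma$ we have
$\chi\circ\gamma=E(x_\gamma(\chi),T)$ for a unique
$x_\gamma(\chi)\in W_m(R)$. Each $x_\gamma:G\to W_m$ is a homomorphism.
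The map $\gamma\mapsto x_\gamma$ is additive, commutes with $V$ and $[c]$,
and depends only on $\gamma$ modulo $T^q$. Hence $x=(x_{\gamma_i})$
satisfies~\eqref{e.relations}. Finally,
$(T_i)\mapsto\sum\gamma_i(T_i)$ is an isomorphism of schemes from
$\Spec k[T_1,\dots,T_e]/(T_1^q,\dots,T_e^q)$ to $N[F^m]$. So $x(\chi)=0$
forces $\chi=1$, and $x$ is an embedding.
\end{proof}

\section{Galois orbits and the proof of Theorem~\ref{t.degrees}}
\label{s.galois}

Let $B$ be an abelian variety of dimension $g$ over $k$. Put
$T=\varprojlim B[\ell^n](\kb)$. This is a free $\ZZ_\ell$-module with
$T/\ell^nT=B[\ell^n](\kb)$. Let $\Gamma\subset\Aut T$ be the image of the
Galois group, and let $\frg$ be its $\ell$-adic Lie algebra. For
$v=(v_n)\in T$ we have
$$
[k(v_n):k]=|\Gamma v_n|\cdot[k_s(v_n):k_s].
$$
We estimate the two factors in turn. The best generators of
$B[\ell^n](\kb)$ may change with $n$, so the lower bounds must be locally
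uniform in $v$.

\begin{lemma}\label{l.orbit}
Let $v\in T$ and $s(v)=\dim\frg v$. Then
$|\Gamma v_n|\ll\ell^{s(v)n}$. Moreover there is $\epsilon>0$ such that
$|\Gamma w_n|\geq\epsilon\,\ell^{s(v)n}$ for all $n$ and all $w$ in some
neighborhood of $v$.
\end{lemma}
\begin{proof}
Write $s=s(v)$. The quotient of $\Gamma$ by the stabilizer of $v$ is a
compact analytic manifold of dimension $s$. So $\Gamma v$ is a finite
union of images of $\ZZ_\ell^s$ under Lipschitz maps. This gives the upper
bound.

Choose $X_1,\dots,X_s\in\frg$ with $X_1v,\dots,X_sv$ linearly independent.
For small $z\in\ZZ_\ell^s$, put
$$
f(z,w)=\exp(z_1X_1)\cdots\exp(z_sX_s)\,w\in\Gamma w .
$$
The map $f$ is analytic, and its derivative in $z$ at $(0,v)$ is
injective. Hence there is $\eta>0$ with
$|f(z,w)-f(z',w)|\geq\eta|z-z'|$ for all $z,z'$ in a fixed ball around $0$
and all $w$ near $v$. Counting classes modulo $\ell^n$ gives the lower
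bound.
\end{proof}

Suppose for the moment that $\ell=\chr k=p$. Multiplication by $p$ on $B$
is Frobenius followed by Verschiebung. Therefore
\begin{equation}\label{e.frob}
k_s(py)\subset k_s\cdot k_s(y)^p\qquad\text{for all }y\in B(\kb).
\end{equation}
If $B$ is ordinary, then the Verschiebung is \'etale. The
extension~\eqref{e.frob} is then both separable and purely inseparable, so
it is an equality.

\begin{lemma}\label{l.insep}
Let $\ell=\chr k=p$, let $B$ be ordinary, and let $v\in T$. There is an
integer $0\leq\rho(v)\leq g$ such that
$[k_s(v_n):k_s]\leq p^{\rho(v)n}$ for all $n$. Moreover, for this integer
there is $\epsilon>0$ such that
$[k_s(w_n):k_s]\geq\epsilon\,p^{\rho(v)n}$ for all $n$ and all $w$ in some
neighborhood of $v$.
\end{lemma}
\begin{proof}
Put $K_n=k_s(v_n)$, so that $K_{n-1}=k_sK_n^p$. Then
$[K_n:K_{n-1}]=p^{\rho_n(v)}$, where $\rho_n(v)=\dim\Omega_{K_n/k_s}$ is
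the least number of generators of the purely inseparable extension
$K_n/k_s$. Since $K_n$ is a residue field of the smooth variety $B_{k_s}$,
we have $\rho_n(v)\leq g$. The $p$-th powers of generators of $K_n$
generate $K_{n-1}$, so $\rho_{n-1}(v)\leq\rho_n(v)$. Let $\rho(v)$ be the
limit, and suppose that it is attained at $n_0$. The upper bound is clear.
If $w\equiv v$ modulo $p^{n_0}$, then
$\rho_n(w)\geq\rho_{n_0}(w)=\rho(v)$ for $n\geq n_0$. This gives the lower
bound.
\end{proof}

When $\ell\neq\chr k$ all the points $v_n$ are separable, and we set
$\rho(v)=0$.

\begin{proof}[Proof of Theorem~\ref{t.degrees}]
If $k(B[\ell^\infty])$ has finite degree $d$ over $k$, then
$r_n(B)\leq2gd$. Assume from now on that the degree is infinite.

Suppose first that $\Gamma$ is infinite, so that $\frg\neq0$. The vectors
killed by $\frg$ form a proper submodule $T'$ of $T$. The complement
$\Sigma$ of $T'+\ell T$ is compact and non-empty, and $s(v)\geq1$ on
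$\Sigma$. Every generating set of $T/\ell^nT$ contains $w_n$ for some
$w\in\Sigma$. Covering $\Sigma$ by finitely many of the neighborhoods in
Lemma~\ref{l.orbit}, we obtain $r_n(B)\gg\ell^n$.

Suppose next that $\Gamma$ is finite. Then $k(B[\ell^\infty])/k$ is not
separable. So $\ell=\chr k=p$, and $B[p^{n_0}](\kb)\not\subset B(k_s)$ for
some $n_0$. For $n\geq n_0$, every generating set of $B[p^n](\kb)$
contains a point $y$ with $p^{n-n_0}y\notin B(k_s)$. By~\eqref{e.frob},
$k_s(y)^{p^{n-n_0}}\not\subset k_s$. Hence
$[k(y):k]\geq[k_s(y):k_s]>p^{n-n_0}$, and again $r_n(B)\gg\ell^n$.

Finally, let $\ell\neq\chr k$ or let $B$ be ordinary. Define
\begin{equation}\label{e.alpha}
\alpha=\min\bigl\{j\geq0 \mid T\text{ is generated by the }v
\text{ with }s(v)+\rho(v)\leq j\bigr\}.
\end{equation}
In the first case $s\leq2g$ and $\rho=0$. In the second, with $\ell=p$, we
have $s\leq g$ and $\rho\leq g$. So $\alpha\leq2g$. Choose a basis of $T$
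among the vectors with $s+\rho\leq\alpha$. The upper bounds in
Lemmas~\ref{l.orbit} and~\ref{l.insep} give $r_n(B)\ll\ell^{\alpha n}$. In
particular $\alpha\geq1$. Now let $T'$ be the proper submodule generated
by the vectors with $s+\rho<\alpha$. We have $s+\rho\geq\alpha$ on the
compact complement of $T'+\ell T$. The covering argument above, applied
with both lemmas, gives $r_n(B)\gg\ell^{\alpha n}$.
\end{proof}

\begin{remk}
Formula~\eqref{e.alpha} is easy to evaluate in examples. Let $E$ be an
elliptic curve over a number field. If $E$ has no complex multiplication,
then $\Gamma$ is open in $\Gl_2(\ZZ_\ell)$ by~\cite{serre}, so $\alpha=2$.
If $E$ has complex multiplication by a maximal order $\mathcal O$, then
$\frg=\mathcal O\otimes\mathbb Q_\ell$. So $\alpha=1$ if $\ell$ splits in
$\mathcal O$, and $\alpha=2$ otherwise. For a non-zero abelian variety
over a finite field and $\ell\neq\chr k$, we have $\dim\frg=1$ and
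$\alpha=1$. For an elliptic curve with non-constant $j$-invariant over the
separable closure of $\FF_p(t)$ and $\ell=p$, we have $s=0$ and
$\alpha=1$, so $e_n(E)\asymp p^n$.
\end{remk}

\end{document}
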